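\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Frieze patterns over transcendental numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and Pagano determined the rings of algebraic numbers which carry only finitely many non-zero frieze patterns in each height. We study this problem for arbitrary subrings of $\CC$. We first extend their criterion to frieze patterns of bounded degree over rings with transcendental elements, and we classify the non-zero frieze patterns of height at most $n$ over the cluster algebra of type $A_n$, $n\ge2$. We then show that for every subring of $\CC$ the heights with finitely many non-zero frieze patterns form an initial segment, that every initial segment occurs, and that finiteness in height $3$ is undecidable for finitely generated rings. Finally, assuming Vojta's conjecture over $\CC(t)$, we prove that the cluster algebras above carry finitely many non-zero frieze patterns in every height. Under this conjecture the algebraicity hypothesis in the theorem of Cuntz, Holm and Pagano therefore cannot be removed.
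\end{abstract}

\maketitle

\section{Introduction}

Frieze patterns go back to Coxeter \cite{Cox71}; we recall the definition in Section \ref{sec:degree}. Conway and Coxeter \cite{CC73} proved that those of height $n$ with positive integral entries correspond to the triangulations of an $(n+3)$-gon, so they are counted by the Catalan number $C_{n+1}$. Fontaine \cite{Fon14} showed that allowing all non-zero integers doubles this number for odd $n$ and leaves it unchanged for even $n$.

For other sets of numbers one first has to decide whether the count is finite. Cuntz and Holm proved the following for a subring $R\le\CC$.
\begin{enumerate}
\item If $R$ is discrete, then every height has finitely many non-zero frieze patterns over $R$ (see \cite[Corollary 3.8]{CH19}).
\item If $2$ has infinitely many divisors in $R$, for instance if $R^\times$ is infinite, then every positive height has infinitely many (see \cite[Proposition 3.9]{CH19}).
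\end{enumerate}
Statement (1) has recently been carried over to normed division rings \cite{CHJ26}.

Cuntz, Holm and Pagano \cite{CHP23} showed that one of these two cases applies to every subring of $\overline{\QQ}$. Let $R^\circ$ be the ring generated by the entries of all non-zero frieze patterns over $R$. Their main theorem says: \emph{provided that $R^\circ\subseteq\overline{\QQ}$, every height has finitely many non-zero frieze patterns over $R$ precisely when $R^\circ$ is $\ZZ$ or an order in $\QQ(\sqrt d)$ for some $d\in\{-1,-2,-3,-7,-11\}$.} They leave transcendental entries aside. Mabilat \cite{Mab22} has treated the ring $\ZZ[\alpha]$ with $\alpha$ transcendental, but over this ring all non-zero frieze patterns are integral.

This paper deals with rings over which transcendental entries do occur. We regard indeterminates as algebraically independent complex numbers whenever convenient. Our first result extends the criterion of \cite{CHP23}. It will be proven in Section \ref{sec:bounded}.

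\begin{Theorem}\label{thm:bounded}
Let $R\le\CC$ be a subring, $R_0=R\cap\overline{\QQ}$ and $K_0=\quot(R_0)$. Suppose that $R$ is a finitely generated $R_0$-algebra and that $\quot(R)\cap\overline{\QQ}=K_0$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For every finite-dimensional $K_0$-subspace $V\subseteq\CC$, each height has finitely many non-zero frieze patterns over $R\cap V$.
\item[(ii)] $R_0$ is $\ZZ$ or an order in an imaginary quadratic field.
\end{enumerate}
\end{Theorem}

The hypotheses hold for all finitely generated integrally closed rings and for all finitely generated subrings of $\QQ(t_1,\dots,t_r)$. They also hold for all subrings of $\overline{\QQ}$, and there $V=K_0$ contains the whole ring. In general, the space $V$ amounts to a bound on the degrees of the entries.

Our second result needs no such bound. Let $\cA_n$ be the ring generated by the entries of the generic frieze pattern of height $n$, that is, the coefficient-free cluster algebra of type $A_n$. A more precise version will be stated and proven as Theorem \ref{thm:rigid2}.

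\begin{Theorem}\label{thm:rigid}
Let $n\ge2$. Every non-zero frieze pattern of height less than $n$ over $\cA_n$ is integral. In height $n$ the non-integral ones are the shifts and reflections of the generic frieze pattern and, for odd $n$, the patterns obtained from these by negating the quiddity sequence. The total number in height $n$ is $C_{n+1}+2(n+3)$ for even $n$, and twice this number for odd $n$.
\end{Theorem}

The dihedral group appearing here is known as the group of cluster automorphisms of $\cA_n$ \cite{ASS12}. In Theorem \ref{thm:rigid} no entry is assumed to be a cluster variable.

If $R^\circ\subseteq\overline{\QQ}$, then by \cite{CHP23} finiteness in height $1$ implies finiteness in all heights. Our third result describes what replaces this dichotomy when there is no hypothesis on $R$.

\begin{Theorem}\label{thm:threshold}
For every subring $R\le\CC$ there is a $\nu(R)\in\{1,2,\dots\}\cup\{\infty\}$ such that the number of non-zero frieze patterns of height $n\ge 1$ over $R$ is finite if and only if $n<\nu(R)$. Every value of $\nu(R)$ is attained by a ring with $R^\times=\{\pm1\}$.
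\end{Theorem}

Even for finitely generated rings, $\nu(R)$ takes arbitrarily large finite values, and finiteness in a given height admits no effective criterion.

\begin{Theorem}\label{thm:undecidable}
Fix a positive integer $n\equiv3\pmod4$. There is a finitely generated ring $R\le\CC$ with $R^\times=\{\pm1\}$ and $\nu(R)=n$. Moreover, no algorithm decides whether the ring generated by finitely many given integral Laurent polynomials has finitely many non-zero frieze patterns of height $n$, even if its units are known to be $\pm1$.
\end{Theorem}

Both theorems will be proven in Section \ref{sec:units}. There remains the question whether a ring with a transcendental frieze entry can have finitely many non-zero frieze patterns in \emph{all} heights. We do not settle this unconditionally. In Section \ref{sec:vojta} we answer it under a standard conjecture, which is used nowhere else in the paper.

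\begin{Theorem}\label{thm:vojta}
Assume Vojta's conjecture over $\CC(t)$ (Conjecture \ref{conj:vojta}). Then for every $n\ge2$ the ring $\cA_n=\cA_n^\circ$, which has transcendence degree $n$, carries finitely many non-zero frieze patterns in each height.
\end{Theorem}

\section{Frieze patterns and degree functions}\label{sec:degree}

In this section we fix notation and prove an averaging lemma that is used throughout.

\begin{Definition}
Let $R$ be a subset of a field and $n\ge1$. A \emph{non-zero frieze pattern} of height $n$ over $R$ is an array $(c_{i,j})$, indexed by integers with $0\le j-i\le n+3$, such that $c_{i,i}=c_{i,i+n+3}=0$ and $c_{i,i+1}=c_{i,i+n+2}=1$, and such that for $2\le j-i\le n+1$ we have $c_{i,j}\in R\setminus\{0\}$ and
\begin{equation}\label{eq:diamond}
c_{i,j}c_{i+1,j+1}=1+c_{i,j+1}c_{i+1,j}.
\end{equation}
Its \emph{quiddity sequence} is given by $c_j=c_{j-1,j+1}$. By \emph{entries} we always mean the non-zero ones.
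\end{Definition}

We count arrays, so shifted patterns are not identified. We write $[p,q]$ for the determinant of two vectors. The following facts are standard, see \cite{Cox71,CH19}.
\begin{enumerate}
\item[(F1)] We have $c_{i,j}=c_{j,i+n+3}$. Thus the entries are labelled by the sides and diagonals of a polygon with vertex set $\ZZ/(n+3)$.
\item[(F2)] We have $c_{i,j+1}=c_jc_{i,j}-c_{i,j-1}$. Thus all entries are integral polynomials in $c_1,\dots,c_{n+1}$.
\item[(F3)] The non-zero frieze patterns over a ring $R$ are those given by $c_{i,j}=[p_i,p_j]$ for $1\le i<j\le n+3$, where $p_1,\dots,p_{n+3}\in R^2$ are pairwise linearly independent and $[p_i,p_{i+1}]=[p_1,p_{n+3}]=1$.
\item[(F4)] Let $\lambda\ne0$. The sequence $(\lambda^{(-1)^j}c_j)$ is again the quiddity sequence of a non-zero frieze pattern of height $n$ if and only if $n$ is odd or $\lambda=1$.
\end{enumerate}
For (F4), note that the recursion in (F2) multiplies $c_{i,j}$ by $\prod_{i<k<j}\lambda^{(-1)^k}$.

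The next lemma adapts the argument by which Muller \cite{Mul23} bounds positive integral friezes. We set $\gamma_n=\cos\frac{\pi}{n+1}$.

\begin{Lemma}\label{lem:average}
Let $\varphi$ be a real function on the entries of a non-zero frieze pattern of height $n$, with $\varphi(1)=0$. For $0\le i<n+3$ and $2\le j-i\le n+1$ put
\[
u_{i,j}=\varphi(c_{i,j})+\varphi(c_{i+1,j+1}),\qquad
v_{i,j}=\varphi(c_{i,j+1})+\varphi(c_{i+1,j}).
\]
\begin{enumerate}
\item[(a)] With $\varepsilon_r=\sin\frac{(r-1)\pi}{n+1}$ we have
$\sum_{i,j}\varepsilon_{j-i}v_{i,j}=\gamma_n\sum_{i,j}\varepsilon_{j-i}u_{i,j}$.
\item[(b)] Let $A\ge0$. If $\varphi\ge-A$ and $u_{i,j}\le v_{i,j}+2A$ for all $i,j$, then $\varphi\le\kappa_nA$, where $\kappa_n$ depends only on $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $\Phi_r=\sum_{i=0}^{n+2}\varphi(c_{i,i+r})$. Both $\Phi_r$ and $\varepsilon_r$ vanish for $r=1$ and $r=n+2$. By periodicity the left hand side is
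\[
\sum_{r=2}^{n+1}\varepsilon_r(\Phi_{r-1}+\Phi_{r+1})
=\sum_{r=2}^{n+1}(\varepsilon_{r-1}+\varepsilon_{r+1})\Phi_r
=2\gamma_n\sum_{r=2}^{n+1}\varepsilon_r\Phi_r,
\]
which is the right hand side.

(b) Part (a) gives $(1-\gamma_n)\sum\varepsilon_{j-i}u_{i,j}\le2A\sum\varepsilon_{j-i}$. The left hand side is a combination of the values of $\varphi$ on all diagonals of the polygon, with positive coefficients depending only on $n$. Each value is at least $-A$, and the claim follows.
\end{proof}

A \emph{degree function} on a field $K$ is a homomorphism $\delta:K^\times\to\mathbb{R}$ with $\delta(f+g)\le\max(\delta(f),\delta(g))$ whenever $f+g\ne0$. We write $a^+=\max(a,0)$ for real $a$. Since $\delta(1+g)\le\delta(g)^+$, part (b) gives the following in any characteristic.

\begin{Corollary}\label{cor:degree}
Let $A\ge 0$. If a degree function is at least $-A$ on all entries of a non-zero frieze pattern of height $n$, then it is at most $\kappa_nA$ on all entries. In particular, every non-zero frieze pattern over a polynomial ring $\ZZ[t_1,\dots,t_r]$ is integral.
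\end{Corollary}

\section{Non-zero frieze patterns of bounded degree}\label{sec:bounded}

In this section we apply Lemma \ref{lem:average} to the logarithm of a norm.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume (i) and take $V=K_0$. Every $u\in R_0^\times$ gives a pattern of height $1$ with quiddity entries $u,2/u,u,2/u$, so $R_0^\times$ is finite. By \cite[Theorem 2.1]{CHP23}, a subring of $\overline{\QQ}$ with finite unit group is $\ZZ$ or an imaginary quadratic order. This is (ii).

Now assume (ii). Let $\cO$ be the ring of integers of $K_0$, and choose $N\ge1$ with $N\cO\subseteq R_0$. The ring $\cO R\cap K_0$ lies between $\cO$ and $N^{-1}R_0$, so it equals $\cO$. Replacing $R$ by $\cO R$, we may assume $R_0=\cO$. Then $R$ is flat over $\cO$. Since $K_0$ is algebraically closed in $\quot(R)$, the ring $R\otimes_{\cO}K'$ is a domain for every field $K'\supseteq K_0$. We may assume $1\in V$, and we put $L=R\cap V$.

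We claim that $L$ is a finitely generated $\cO$-module. By generic freeness, $R[1/a]$ is free over $\cO[1/a]$ for some $0\ne a\in\cO$. Its submodule $L[1/a]$ has finite rank and is therefore finitely generated. It remains to treat the localizations of $L$ at the finitely many primes $\mathfrak p$ containing $a$. We have $\mathfrak pR\ne R$, since otherwise a generator of a principal power of $\mathfrak p$ would be invertible in $R\cap K_0=\cO$. Let $\widehat{\cO}$ be the completion at $\mathfrak p$. Then $\widehat R=R\otimes_{\cO}\widehat{\cO}$ is a Noetherian domain with $\mathfrak p\widehat R\ne\widehat R$, so $\bigcap_j\mathfrak p^j\widehat R=0$ by Krull's intersection theorem. Hence $L\otimes_{\cO}\widehat{\cO}$ is an open submodule of a finite-dimensional $\mathfrak p$-adic vector space and contains no line. Such a module is bounded, because a limit of directions of unbounded elements would span a line in it. So it is finitely generated. By faithful flatness the same holds for $L_{\mathfrak p}$, which proves the claim.

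As $\cO$ is $\ZZ$ or imaginary quadratic, $L$ is a discrete subgroup of the finite-dimensional space $W=L\otimes_{\cO}\CC$. Choose a vector space norm on the domain $R\otimes_{\cO}\CC$ with $\|1\|=1$, and put $\varphi=\log\|\cdot\|$. Compactness of the unit sphere of $W$ gives
\[
\varphi(fg)=\varphi(f)+\varphi(g)+O(1)\qquad(f,g\in W\setminus\{0\}).
\]
Since $\varphi$ is bounded below on $L\setminus\{0\}$, we also get $\|1+fg\|=O(\|fg\|)$ for $f,g\in L\setminus\{0\}$. By \eqref{eq:diamond}, Lemma \ref{lem:average}(b) applies to all non-zero frieze patterns over $L$ with one constant $A$. In each height, all entries thus lie in a bounded subset of $L$, and such a subset is finite.
\end{proof}

\section{Non-zero frieze patterns over cluster algebras of type $A$}\label{sec:cluster}

The aim of this section is Theorem \ref{thm:rigid}. Fix $n\ge2$ and put $m=n+3$ and $\gamma=\gamma_n\ge\frac12$. Let $F$ be a field of characteristic $0$. The \emph{generic frieze pattern} $(x_{i,j})$ is the frieze pattern of height $n$ in which $x_{0,2},\dots,x_{0,n+1}$ are indeterminates over $F$. We denote its quiddity sequence by $(a_j)$. For a subring $\Lambda\le F$, let $\Lambda\cA_n$ be the $\Lambda$-algebra generated by its entries.

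For a diagonal $d=\{i,j\}$ of the $m$-gon we write $x_d=x_{i,j}$. We use the Laurent phenomenon \cite{FZ02,FZ03}: for every triangulation $T$, the variables $x_d$ with $d\in T$ are algebraically independent over $F$, and $\cA_n\subseteq\ZZ[x_d^{\pm1}\mid d\in T]$.

For $k\in\ZZ/m$ let $P_k$ be the set of diagonals $\{i,j\}$ with $i+j=k$. These are parallel, and $T_k=P_k\cup P_{k+1}$ is a zigzag triangulation. Flipping $d=\{i,j\}\in P_k$ in $T_k$ gives $d'=\{i+1,j+1\}\in P_{k+2}$, and
\begin{equation}\label{eq:flip}
x_dx_{d'}=1+M_d,\qquad M_d=x_{i,j+1}x_{i+1,j}.
\end{equation}
Any set of diagonals in $P_k$ can be flipped simultaneously. The monomial $M_d$ is a single variable from $P_{k+1}$ if $x_d$ is one of the $a_j$, and a product of two such variables otherwise.

We now construct $m$ degree functions. As in the study of tropical $T$-systems \cite{GP19}, their weights come from a Perron--Frobenius eigenvector. Define $s:\ZZ/m\to\mathbb{R}$ by
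\[
s(r)=\sin\tfrac{(r-1)\pi}{n+1}\Big/\sin\tfrac{\pi}{n+1}\qquad(0\le r\le m).
\]
This function is even, $s(0)=-1$, $s(\pm1)=0$, $s(\pm2)=1$, and $s(r)\ge1$ for $2\le r\le m-2$. The addition formula for $r\ne0$, and a direct check for $r=0$, give
\begin{equation}\label{eq:s}
s(r-1)+s(r+1)=2\gamma\,s(r)^+.
\end{equation}
We give the variable $x_d$, $d=\{i,j\}$, the \emph{weight} $w(d)=s(j-i)\ge1$. Then $w(d')=w(d)$, and $M_d$ has weight $2\gamma w(d)\ge1$.

A degree function which vanishes on $F^\times$ is called \emph{monomial} for a triangulation $T$ if its value on each Laurent polynomial in the variables of $T$ is the maximum of its values on the monomials occurring.

\begin{Lemma}\label{lem:delta}
For every $r\in\ZZ/m$ there is a degree function $\delta_r$ on $\quot(F\cA_n)$ which is monomial for all $T_k$ and satisfies $\delta_r(x_d)=w(d)s(k-r)$ for all $k$ and all $d\in P_k$.
\end{Lemma}

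\begin{proof}
Let $\delta_r$ be the degree function which is monomial for $T_0$ and has the required values on $T_0$. Suppose that the assertions hold for $T_k$. For $d\in P_k$, equations \eqref{eq:flip} and \eqref{eq:s} give
\[
\delta_r(x_{d'})=2\gamma w(d)s(k+1-r)^+-w(d)s(k-r)=w(d')s(k+2-r).
\]
A polynomial in the variables of $T_{k+1}$ has the form
\[
\sum_ef_e\prod_{d\in P_k}x_{d'}^{e_d}=\sum_ef_e\prod_{d\in P_k}(1+M_d)^{e_d}x_d^{-e_d},
\]
where the $f_e$ are polynomials in the variables of $P_{k+1}$. Different summands on the right have no monomial in common. So $\delta_r$ of the sum is the maximum over the summands, and it follows that $\delta_r$ is monomial for $T_{k+1}$. Induction on $k$ completes the proof.
\end{proof}

A Laurent monomial $\prod x_d^{e_d}$ in the variables of $T_k$ has the \emph{bidegree} $(\alpha,\beta)$, where $\alpha=\sum_{d\in P_k}e_dw(d)$ and $\beta=\sum_{d\in P_{k+1}}e_dw(d)$. On such a monomial we have
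\begin{equation}\label{eq:bidegree}
(\delta_{k-1},\delta_k,\delta_{k+1},\delta_{k+2})=(\beta,-\alpha,-\beta,\alpha).
\end{equation}
Thus $\delta_{k-1}(f)+\delta_{k+1}(f)$ is the difference between the largest and the smallest $\beta$ occurring in a Laurent polynomial $f$. We call it the \emph{$\beta$-width} of $f$. Likewise the \emph{$\alpha$-width} is $\delta_k(f)+\delta_{k+2}(f)$. Widths are non-negative and additive on products.

Part (b) of the next lemma is the usual divisibility argument for upper bounds of cluster algebras, see \cite{BFZ05}.

\begin{Lemma}\label{lem:convex}
Let $0\ne f\in F\cA_n$ and $k\in\ZZ/m$. Write $f=\sum_ef_e\prod_{d\in P_k}x_d^{e_d}$ with Laurent polynomials $f_e$ in the variables of $P_{k+1}$.
\begin{enumerate}
\item[(a)] We have $\delta_{k-1}(f)+\delta_{k+1}(f)\ge2\gamma\,\delta_k(f)^+$.
\item[(b)] Each $f_e$ is divisible by $\prod_{e_d<0}(1+M_d)^{-e_d}$.
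\item[(c)] In the expansion of $f$ with respect to $T_k$, the exponents of the variables of $P_k$ are at least minus the $\beta$-width of $f$. Those of the variables of $P_{k+1}$ are at least minus the $\alpha$-width.
\item[(d)] If $\delta_r(f)\le B$ for all $r$, then all these exponents are $O(B)$, with a constant depending only on $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The left hand side is a width, so it is non-negative. By \eqref{eq:s} we have $\delta_{k-1}+\delta_{k+1}=2\gamma\delta_k$ on the variables of $T_{k+1}$, and hence on all Laurent monomials in them. Apply this to a monomial of $f$ with respect to $T_{k+1}$ on which $\delta_k$ is maximal.

(b) Flip the diagonals $d$ with $e_d<0$. In the expansion of $f$ with respect to the new triangulation, $f_e\prod_{e_d<0}(1+M_d)^{e_d}$ is the coefficient of a monomial in the variables outside $P_{k+1}$. So it is a Laurent polynomial.

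(c) The first assertion follows from (b), since $1+M_d$ has $\beta$-width at least $1$. The second is proved in the same way by flipping diagonals of $P_{k+1}$.

(d) All exponents are at least $-2B$ by (c), and $\alpha,\beta\le B$ by \eqref{eq:bidegree}.
\end{proof}

We call $0\ne f\in F\cA_n$ \emph{extremal} if equality holds in Lemma \ref{lem:convex}(a) for all $k$. Since $(a+b)^+\le a^++b^+$, every divisor of an extremal element in $F\cA_n$ is extremal. We put $N(f)=\{r\mid\delta_r(f)<0\}$.

\begin{Lemma}\label{lem:extremal}
Let $f$ be extremal. Then for some $k$ it is a polynomial in the variables of $T_k$ whose monomials all have the same bidegree $(\alpha,\beta)$. We have $N(f)\subseteq\{k,k+1\}$, where $k\in N(f)$ if and only if $\alpha>0$, and $k+1\in N(f)$ if and only if $\beta>0$.
\end{Lemma}

\begin{proof}
Summing the defining equalities and using $\gamma<1$ shows that $\delta_r(f)\le0$ for some $r$. Then $\delta_{r-1}(f)+\delta_{r+1}(f)=0$, so there is a $k$ with $\delta_k(f)\le0$ and $\delta_{k+1}(f)\le0$. By extremality both widths with respect to $T_k$ vanish. So $f$ has a single bidegree, and it is a polynomial by Lemma \ref{lem:convex}(c). The rest follows from $\delta_r(f)=\alpha s(k-r)+\beta s(k+1-r)$.
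\end{proof}

Put $\Delta=\sum_r\delta_r$. Summing Lemma \ref{lem:convex}(a) over $k$ gives
\begin{equation}\label{eq:Delta}
\Delta(f)\ge\gamma\sum_r\delta_r(f)^+\ge0\qquad(0\ne f\in F\cA_n),
\end{equation}
and the first inequality is an equality exactly for extremal $f$. If $\Delta(f)=0$, then all $\delta_r(f)$ vanish, so $f\in F$ by Lemma \ref{lem:extremal}. In particular $(F\cA_n)^\times=F^\times$.

\begin{Lemma}\label{lem:exchange}
Let $f_1,f_2,g$ be extremal, with $g\notin F$ and $f_1f_2=1+g$. After possibly interchanging $f_1$ and $f_2$, there are a diagonal $d$ and $\lambda\in F^\times$ with $f_1=\lambda x_d$, $f_2=\lambda^{-1}x_{d'}$ and $g=M_d$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:extremal}, $g$ is a polynomial without constant term in the variables of some $T_k$. Hence
\[
\delta_r(f_1)+\delta_r(f_2)=\delta_r(g)^+=\frac{\delta_{r-1}(g)+\delta_{r+1}(g)}{2\gamma}.
\]
Put $\mu_r=\delta_{r-1}+\delta_{r+1}-2\gamma\delta_r$. We obtain $2\gamma(\mu_r(f_1)+\mu_r(f_2))=\mu_{r-1}(g)+\mu_{r+1}(g)$. For extremal $f$, the number $\mu_r(f)$ is positive if $r\in N(f)$ and zero otherwise. Therefore
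\[
N(f_1)\cup N(f_2)=(N(g)-1)\cup(N(g)+1).
\]

Suppose that $N(g)=\{k,k+1\}$, so that $g$ has bidegree $(\alpha_0,\beta_0)$ with $\alpha_0,\beta_0>0$. As $m\ge5$, we may assume $N(f_1)=\{k-1,k\}$ and $N(f_2)=\{k+1,k+2\}$. Then $f_1$ and $f_2$ are bihomogeneous with respect to $T_{k-1}$ and $T_{k+1}$, respectively. Rewrite them with respect to $T_k$ by \eqref{eq:flip}. All monomials of $f_1$ then have the same $\beta$, and all monomials of $f_2$ have the same $\alpha$. The Laurent polynomial $1+g$ is homogeneous for the grading $\beta_0\alpha-\alpha_0\beta$, hence so are its factors. It follows that $f_1$ and $f_2$ are bihomogeneous with respect to $T_k$. Then so is $1+g$, a contradiction.

Thus $N(g)=\{k\}$ for some $k$, and $g$ is a homogeneous polynomial of positive weight in the variables of $P_k$. We may assume that $f_1$ and $f_2$ are polynomials in the variables of $P_{k-1}$ and $P_{k+1}$, respectively. View them as Laurent polynomials in the variables of $P_{k-1}$ over the field $F(x_d\mid d\in P_k)$. Their product is a non-zero scalar, so $f_1=\lambda\prod x_d^{e_d}$ and $f_2=\lambda'\prod x_{d'}^{e_d}$ with $\lambda,\lambda'\in F^\times$ and $e_d\ge0$. This gives
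\[
\lambda\lambda'\prod_{d\in P_{k-1}}(1+M_d)^{e_d}=1+g,
\]
so $\lambda\lambda'=1$. In characteristic $0$ nothing cancels when the product is expanded. If $\sum e_d\ge2$, it would contain non-constant monomials of two different weights. Hence $\sum e_d=1$.
\end{proof}

We can now state and prove the main result of this section.

\begin{Theorem}\label{thm:rigid2}
Let $\Lambda\le F$ be a subring, and let $\cC$ be a non-zero frieze pattern of height $n'\le n$ over $\Lambda\cA_n$ with an entry outside $\Lambda$. Then $n'=n$, and the quiddity sequence of $\cC$ is
\[
c_i=\lambda^{(-1)^i}a_{r+\sigma i}
\]
for some $r\in\ZZ/m$, $\sigma\in\{\pm1\}$ and $\lambda\in\Lambda^\times$, where $\lambda=1$ if $n$ is even. All these sequences occur, and they are pairwise different.
\end{Theorem}

\begin{proof}
The Laurent phenomenon gives $\Lambda\cA_n\cap F=\Lambda$. So $\cC$ has an entry outside $F$, and $\Delta$ is positive on it. We apply Lemma \ref{lem:average} with $\varphi=\Delta$. For $g=c_{i,j+1}c_{i+1,j}$, inequality \eqref{eq:Delta} gives
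\begin{equation}\label{eq:key}
\gamma u_{i,j}=\gamma\Delta(1+g)\le\gamma\sum_r\delta_r(g)^+\le\Delta(g)=v_{i,j}.
\end{equation}
Lemma \ref{lem:average}(a) now yields $\gamma_n\le\gamma_{n'}$, so $n'=n$. The same identity then forces equality in \eqref{eq:key} for all $i,j$. Hence all these products $g$ are extremal. Since $n\ge2$, each entry divides one of them, so all entries are extremal.

If a factor on the left of \eqref{eq:diamond} is not in $F$, then it is not a unit. Hence the right hand side is not in $F$, and Lemma \ref{lem:exchange} applies. By (F2), some $c_i$ is not in $F$. Applying the lemma successively to the relations $c_ic_{i+1}=1+c_{i-1,i+2}$, we find that $c_i=\lambda_ix_{d_i}$ for all $i$. Here $\lambda_i\lambda_{i+1}=1$, the diagonal $d_{i+1}$ is $d_i$ rotated by one step in either direction, and $c_{i-1,i+2}$ is $M_{d_i}$ or $M_{d_{i+1}}$. (A non-constant monomial $f$ in the variables of one $P_k$ has $N(f)=\{k\}$. So different monomials of this kind are never proportional, and $\lambda_i,d_i$ are well defined.)

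Next apply the lemma to the relations \eqref{eq:diamond} with left hand side $c_{i-1,i+2}c_{i,i+3}$. It shows that $c_{i-1,i+2}$ is a multiple of a single variable, so $x_{d_i}$ is one of the $a_j$. It also shows that $c_{i-1,i+2}\ne c_{i,i+3}$, so $c_i\ne c_{i+2}$ and $d_i\ne d_{i+2}$. The direction of rotation therefore never changes. This gives the stated form with $\lambda\in F^\times$.

Expanding $c_0$ and $c_1$ with respect to triangulations containing $d_0$ and $d_1$, respectively, shows $\lambda^{\pm1}\in\Lambda$. The remaining assertions follow from (F4) and the fact that $a_1,\dots,a_m$ are pairwise non-proportional.
\end{proof}

Theorem \ref{thm:rigid} is the case $\Lambda=\ZZ$, combined with the count of integral patterns in \cite{CC73,Fon14}.

\section{Heights with finitely many non-zero frieze patterns}\label{sec:units}

In this section we prove Theorems \ref{thm:threshold} and \ref{thm:undecidable}. Gluing a triangle to a frieze pattern may create a zero entry, so the existence of $\nu(R)$ needs an argument.

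\begin{Proposition}\label{prop:segment}
If a subring $R\le\CC$ has infinitely many non-zero frieze patterns in some height, then it has infinitely many in every greater height.
\end{Proposition}

\begin{proof}
By statement (2) of the introduction we may assume that $R^\times$ is finite. A \emph{$q$-circuit}, for $q\ge3$, is a family $(p_i)_{i\in\ZZ/q}$ of pairwise linearly independent vectors in $R^2$ with $[p_i,p_{i+1}]\in R^\times$ for all $i$. We consider circuits up to $\mathrm{GL}_2(R)$. By (F3), frieze patterns of height $q-3$ give $q$-circuits, and different patterns give different classes. Let $q$ be minimal such that there are infinitely many classes of $q$-circuits; clearly $q\ge4$. Heights below $q-3$ have finitely many patterns. So it suffices to find infinitely many in height $q-2+r$ for each $r\ge0$.

A \emph{chord} is a pair of non-consecutive indices with $[p_i,p_j]\in R^\times$. It cuts the circuit into two shorter circuits which share the basis $p_i,p_j$ of $R^2$. By minimality, only finitely many classes of $q$-circuits have a chord. A class is determined by the determinants $[p_i,p_{i+1}]$ and $[p_{i-1},p_{i+1}]$. After rotating indices and rescaling by units, we thus find chordless circuits with $[p_i,p_{i+1}]=1$ for $1\le i<q$ and
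\[
p_q=ap_1+up_2,\qquad u\in R^\times,
\]
for infinitely many values of $a$. Put $z(x)=xp_1+p_2$ and consider the $q+r+1$ vectors
\[
p_1,\ z(r),\dots,z(1),\ p_2,\dots,p_q,\ z\bigl((a-1)/u\bigr).
\]
Consecutive vectors have determinant $1$, and so do the first and the last one.

If $x\in R$ and $z(x)$ is proportional to some $p_i$, then the factor is a unit, since both vectors belong to bases of $R^2$. Then $[p_1,p_i]$ is a unit, so $i\in\{2,q\}$ and $x\in\{0,a/u\}$. Our vectors are therefore pairwise independent as soon as $0,1,\dots,r,a/u,(a-1)/u$ are distinct. This excludes finitely many $a$. For each remaining $a$, (F3) gives a non-zero frieze pattern of height $q-2+r$ with the entry $[p_2,p_q]=-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The number $\nu(R)$ exists by Proposition \ref{prop:segment}, and $\nu(\ZZ)=\infty$.

The ring $\ZZ[t_i,2/t_i\mid i\ge1]$ has $\nu=1$. Its units are monomials up to sign, and modulo $2$ its elements involve no negative exponents. So its units are $\pm1$.

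For $n\ge2$ put $\Lambda_0=\ZZ$ and $\Lambda_{j+1}=\Lambda_j\cA_n$, using new indeterminates in each step. Let $R=\bigcup_j\Lambda_j$. The generic patterns give infinitely many patterns of height $n$ over $R$. A pattern of smaller height lies over some $\Lambda_j$, hence over $\ZZ$ by repeated use of Theorem \ref{thm:rigid2}. So $\nu(R)=n$. With $F=\quot(\Lambda_j)$, the equalities $(F\cA_n)^\times=F^\times$ and $\Lambda_{j+1}\cap F=\Lambda_j$ give $\Lambda_{j+1}^\times=\Lambda_j^\times$. Hence $R^\times=\{\pm1\}$.
\end{proof}

For finitely generated examples we encode a Diophantine equation as a linear condition on monomials. Dong \cite{Don24} uses this idea for equations over Laurent polynomial rings.

\begin{Theorem}\label{thm:dioph}
Let $n\equiv3\pmod4$ be positive and $Q\in\ZZ[X_1,\dots,X_r]$. One can compute finitely many integral Laurent polynomials generating a ring $R$ with the following properties.
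\begin{enumerate}
\item[(i)] $R^\times=\{\pm1\}$, and all non-zero frieze patterns of height less than $n$ over $R$ are integral.
\item[(ii)] The number of non-zero frieze patterns of height $n$ over $R$ is
\[
2C_{n+1}+4(n+3)\cdot\#\{k\in\ZZ^r\mid Q(k)=0\}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Lambda=\ZZ[t_1^{\pm1},\dots,t_r^{\pm1}]$ and $F=\quot(\Lambda)$. Let $M$ be the kernel of the additive map $\Lambda\to\ZZ$ with $t^k\mapsto Q(k)$. Choose $e\ge1$ with $2e>\deg Q$, and put
\[
\omega_i=t_i^{-e}(t_i-1)^{2e},\qquad\Omega=\ZZ[\omega_1,\dots,\omega_r].
\]
Then $\Omega$ is a polynomial ring. Finite differences of order $2e$ annihilate $Q$, so $\omega_i\Lambda\subseteq M$. Hence $M$ is an $\Omega$-module.

Let $B$ be the $\ZZ$-span of the monomials $t^k$ with $0\le k_i<2e$. The equation $(t_i-1)^{2e}-\omega_it_i^e=0$ is monic with constant term $1$, so $B$ generates $\Lambda$ as an $\Omega$-module. It follows that $M$ is generated by $B\cap M$ and the $\omega_iB$. Thus both modules have computable finite generating sets.

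Let $R\le\Lambda\cA_n$ be the ring generated by $\Omega$, by $Ma_j$ for odd $j$, and by $\Lambda a_j$ for even $j$, where $1\le j\le n+1$. It has a computable finite generating set. Define a $\Lambda$-algebra homomorphism $\psi:\Lambda\cA_n\to\Lambda[\rho^{\pm1}]$, where $\rho$ is a new indeterminate, by
\[
\psi(x_{0,j})=\begin{cases}\rho&\text{for even }j,\\(-1)^{(j-1)/2}&\text{for odd }j,\end{cases}\qquad 2\le j\le n+1.
\]
This formula also holds for $j=1$ and, as $n\equiv3\pmod4$, for $j=n+2$. From $a_j=(x_{0,j-1}+x_{0,j+1})/x_{0,j}$ we get $\psi(a_1)=\rho$. For $2\le j\le n+1$ we get $\psi(a_j)=0$ if $j$ is even and $\psi(a_j)=\pm2\rho$ if $j$ is odd. Therefore
\begin{equation}\label{eq:psi}
\psi(R)\subseteq\Omega+M\rho+\rho^2\Lambda[\rho].
\end{equation}

Since $R\cap F\subseteq\Lambda$, this gives $R\cap F=\Omega$. Hence $R^\times=\Omega^\times=\{\pm1\}$. By Corollary \ref{cor:degree}, all non-zero frieze patterns over $\Omega$ are integral. Now (i) follows from Theorem \ref{thm:rigid2}.

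By the same theorem, a non-integral pattern of height $n$ over $R$ arises by one of the $2(n+3)$ shifts and reflections from the quiddity sequence $(\lambda a_1,\lambda^{-1}a_2,\lambda a_3,\dots)$, where $\lambda=\pm t^k\in\Lambda^\times$. As $\lambda a_1\in R$, inclusion \eqref{eq:psi} gives $\lambda\in M$, that is, $Q(k)=0$. Conversely, if $Q(k)=0$, then the first $n+1$ terms of this sequence lie in $R$, and by (F2) so does the whole pattern. Adding the $2C_{n+1}$ integral patterns proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
For $r=1$ and $Q=0$ we obtain $\nu(R)=n$. Given any $Q$, add a variable which does not occur in it. The resulting ring has infinitely many patterns of height $n$ if and only if $Q$ has an integral zero. By Matiyasevich's theorem \cite{Mat70}, no algorithm decides the latter.
\end{proof}

\section{Frieze patterns and Vojta's conjecture}\label{sec:vojta}

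In this section we prove Theorem \ref{thm:vojta}. We write $h_D$ for a Weil height attached to a divisor $D$, and $m_S(D,\cdot)$ for the sum of its local heights over a set $S$ of places. We need Vojta's conjecture \cite[Conjecture 2.1]{Voj98} only for rational points over $\CC(t)$.

\begin{Conjecture}[Vojta]\label{conj:vojta}
Let $Y$ be a smooth projective variety over $\CC(t)$ with canonical divisor $K_Y$. Let $E$ be a normal crossings divisor, $H$ an ample divisor, $S$ a finite set of places and $\varepsilon>0$. Then
\[
m_S(E,y)+h_{K_Y}(y)\le\varepsilon h_H(y)+O(1)
\]
for all $y\in Y(\CC(t))$ outside a proper Zariski closed subset.
\end{Conjecture}

To apply it we need a positivity property of all varieties parametrizing non-zero frieze patterns. This property is unconditional. Its proof combines Mori's method of reduction modulo $p$ \cite{Mor79} with Corollary \ref{cor:degree}.

\begin{Proposition}\label{prop:psef}
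Let $Y$ be a smooth complex projective variety whose function field is generated over $\CC$ by the entries of a non-zero frieze pattern. Let $D$ be an effective divisor whose support contains all poles of the entries. Then $K_Y+D$ is pseudo-effective.
\end{Proposition}

\begin{proof}
Let $Y^0\subseteq Y\setminus D$ be a dense open set on which the entries have no zeros and define an embedding into affine space. Suppose that $K_Y+D$ is not pseudo-effective. By \cite[Theorem 0.2]{BDPP13} it has negative degree on the members of a covering family of curves. So there are a smooth projective curve $C$, say of genus $g$, a point $c\in C$ and a morphism $f:C\to Y$ with $f(c)\in Y^0$ and $\deg f^*(K_Y+D)<0$.

These data are defined over a finitely generated ring. We specialize them, keeping the stated properties, to the algebraic closure $\Bbbk$ of a finite field. Composing $f$ with a power of the Frobenius morphism does not change $g$, so we may assume
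\[
-\deg f^*(K_Y+D)>g\dim Y.
\]

The scheme of morphisms $C\to Y$ sending $c$ to $f(c)$ has dimension at least $-\deg f^*K_Y-g\dim Y$ at $f$, see \cite[Section II.1]{Kol96}. The condition that the pullback of $D$ contains the finite subscheme $f^*D$ is locally given by $\deg f^*D$ equations. Hence there is a non-constant family $(f_b)$ of such morphisms which contains $f$ and is parametrized by a smooth irreducible affine curve $B$. Comparing degrees, we have $f_b^*D=f^*D$ for all $b$.

Put $C^0=C\setminus f^{-1}(D)$. Pulling back the entries gives a non-zero frieze pattern over $\Bbbk[B]\otimes\Bbbk[C^0]$. Write an entry as $\sum_i\phi_i\otimes\chi_i$ with linearly independent $\chi_i$. Let $b$ be a point of the smooth completion of $B$. The pole order along $\{b\}\times C$ is a degree function, and its value on the entry is $\max_i(-\ord_b\phi_i)$. This is non-negative, because $\sum_i\chi_i(c)\phi_i$ is a non-zero constant. By Corollary \ref{cor:degree} with $A=0$, it is zero.

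So the $\phi_i$ have no poles, and the entries do not depend on the point of $B$. They separate the points of $Y^0$, and each $f_b$ maps a neighbourhood of $c$ into $Y^0$. Thus the family is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vojta}]
Suppose that $\cC_1,\cC_2,\dots$ are different non-zero frieze patterns over $\cA_n$, all of the same height. We use the notation of Section \ref{sec:cluster} with $F=\QQ$. The proof has three steps, and the conjecture enters only in the last one.

\smallskip
\emph{Step 1: some entry has very negative degree.}
Call $k\in\ZZ/m$ \emph{good} if $m$ is odd, or if $m$ is even and $k$ is odd. Let $A_\ell\ge0$ be the maximum of $-\delta_k(c)$ over all good $k$ and all entries $c$ of $\cC_\ell$. By Corollary \ref{cor:degree}, we have $\delta_k(c)\le O(A_\ell)$ for good $k$. If $k$ is not good, then $k\pm1$ are good, and Lemma \ref{lem:convex}(a) gives a bound of the same form. By Lemma \ref{lem:convex}(d), all exponents of the entries of $\cC_\ell$ with respect to any $T_k$ are $O(A_\ell)$.

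Theorem \ref{thm:bounded} applies to $\cA_n$ with $R_0=\ZZ$, so $A_\ell\to\infty$. After passing to a subsequence, the maximum defining $A_\ell$ is always attained for the same good $k$ and at the same position of the pattern. We call this position \emph{distinguished}.

\smallskip
\emph{Step 2: this entry vanishes to high order.}
Let $d_1,\dots,d_n$ be the diagonals of the zigzag $T_k$ in order. As $k$ is good, we may number them so that $d_n\in P_{k+1}$. For $d_j\in P_k$ we have $M_{d_j}=x_{d_{j-1}}x_{d_{j+1}}$, where $x_{d_0}=1$. So we can successively choose values $\eta_d\in\{\pm1\}$ for the variables of $P_{k+1}$ at which all these monomials equal $-1$. With algebraically independent $\xi_d\in\CC$, define an embedding $\cA_n\to\CC(t)$ by
\[
x_d\mapsto\xi_dt\quad(d\in P_k),\qquad x_d\mapsto\eta_d+\xi_dt\quad(d\in P_{k+1}).
\]
For $d\in P_k$, both $x_d$ and $1+M_d$ vanish at $t=0$. Let $w$ be the largest weight. By Lemma \ref{lem:convex}(b) and \eqref{eq:bidegree}, every $0\ne f\in\cA_n$ satisfies
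\[
\ord_0f\ \ge\ \min_{f_e\ne0}\sum_{d\in P_k}e_d^+\ \ge\ (-\delta_k(f))^+/w.
\]

Let $S$ consist of $0$, $\infty$ and the zeros of the polynomials $\eta_d+\xi_dt$. The entries in one period of $\cC_\ell$ give a point $y_\ell\in\mathbb{A}^N(\CC(t))$. These points are pairwise different and have Weil height $O(A_\ell)$. Their coordinates are non-zero and have poles only in $S\setminus\{0\}$. The distinguished coordinate vanishes at $0$ to order at least $A_\ell/w$.

\smallskip
\emph{Step 3: the contradiction.}
Let $Y_0\subseteq\mathbb{P}^N$ be a minimal closed subset containing infinitely many $y_\ell$, and discard the other points. Every proper closed subset of $Y_0$ contains only finitely many $y_\ell$. So $Y_0$ is irreducible of positive dimension, and it is geometrically irreducible because its rational points are dense.

Choose a resolution $Y\to Y_0$ such that the reduced preimage $E$ of the $N+1$ coordinate hyperplanes has simple normal crossings. Write $E=D+Z$, where $D$ is the reduced preimage of the hyperplane at infinity. Almost all $y_\ell$ lift uniquely to $Y$. Fix an ample divisor $H$. The pullback of a hyperplane is big, so $h_H(y_\ell)\le C_1A_\ell$ for large $\ell$, with a constant $C_1$.

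The coordinates of $y_\ell$ have no poles outside $S$, so $m_S(D,y_\ell)=h_D(y_\ell)+O(1)$. They have no poles at $0$, so the local height of $D$ at $0$ is bounded. The pullback of the distinguished coordinate hyperplane is at most a fixed multiple of $D+Z$, and its local height at $0$ is at least $A_\ell/w$. Hence there is a $C_2>0$ with
\[
m_S(Z,y_\ell)\ge C_2A_\ell-O(1).
\]

The algebraic closure of $\CC(t)$ is isomorphic to $\CC$, so $K_Y+D$ is pseudo-effective by Proposition \ref{prop:psef}. For rational $\varepsilon>0$, a multiple of $K_Y+D+\varepsilon H$ is therefore linearly equivalent to an effective divisor. This gives $h_{K_Y+D}(y_\ell)\ge-\varepsilon h_H(y_\ell)-O(1)$. For large $\ell$, Conjecture \ref{conj:vojta} now yields
\[
C_2A_\ell\le2\varepsilon h_H(y_\ell)+O(1)\le2\varepsilon C_1A_\ell+O(1).
\]
The constants $C_1,C_2$ do not depend on $\varepsilon$. For small $\varepsilon$ this contradicts $A_\ell\to\infty$.
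\end{proof}

\begin{Remark}
Characteristic $0$ is essential in Theorems \ref{thm:rigid2} and \ref{thm:vojta}. In characteristic $p$, raising all entries to the $p$-th power preserves \eqref{eq:diamond}. There a single non-zero frieze pattern with a transcendental entry produces infinitely many of the same height.
\end{Remark}

\end{document}
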